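\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url,mathtools,microtype}
\usepackage[margin=1.2in]{geometry}

\title{Large divisor-sum fibers occur with positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathAlphabet{\curly}{U}{rsfs}{m}{n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{hyp}[thm]{Hypothesis}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand\A{\curly{A}}
\newcommand\B{\curly{B}}
\newcommand\J{\curly{J}}
\newcommand\M{\curly{M}}
\newcommand\PP{\mathbf{P}}
\newcommand\EE{\mathbf{E}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Write $s(n)$ for the sum of the proper divisors of $n$. Erd\H{o}s showed that a positive proportion of the even numbers have no $s$-preimage, and Luca and Pomerance showed that a positive proportion have at least one. We prove that for every $k$, a positive proportion of the even numbers have at least $k$. More generally, for any $\alpha,\epsilon>0$, a positive proportion of all integers $m$ have at least $k$ preimages between $\alpha(1-\epsilon)m$ and $\alpha(1+\epsilon)m$. Thus a hypothesis of Erd\H{o}s, Granville, Pomerance, and Spiro, which Pollack, Pomerance, and Thompson refuted by a sparse sequence of examples, fails on sets of positive density. As an application, we show that the deficient numbers outside the range of $s$ have positive lower density. It had been an open question whether there are infinitely many.
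\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $n$, put $s(n)=\sigma(n)-n$. We call $n$ \emph{deficient} if $s(n)<n$ and \emph{abundant} if $s(n)>n$, and we call $m$ \emph{untouchable} if it is not a value of $s$. How many solutions does the equation $s(n)=m$ usually have? For odd $m$ the question is governed by Goldbach's problem, because $s(pq)=p+q+1$ for distinct primes $p,q$. For even $m$ the number of solutions is bounded on average, and little is known about its distribution.

Erd\H{o}s \cite{erdos} proved that the even untouchable numbers have positive lower density. Four decades later, Luca and Pomerance \cite{LP} answered a question of his by proving the same for the even numbers that \emph{are} values of $s$. The random model of Pollack and Pomerance \cite{PP} suggests much more: among the even $m$ whose small prime factors multiply to $a$, the size of the fiber $s^{-1}(m)$ should follow a Poisson law of mean $a/s(a)$. This mean never exceeds $2$, and yet arbitrarily large fibers should occur with positive frequency.

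Fibers are also at the heart of a conjecture of Erd\H{o}s, Granville, Pomerance, and Spiro \cite{egps}, which remains open (see \cite{digits} for recent work).

\begin{conjecture}\label{conj:egps}
The preimage under $s$ of a set of density zero has density zero.
\end{conjecture}

Those authors noted that the conjecture would follow from a uniform bound on fibers.

\begin{hyp}\label{hyp}
For every $\theta>0$, the number of $n\le\theta m$ with $s(n)=m$ is bounded as a function of $m$.
\end{hyp}

Pollack, Pomerance, and Thompson \cite{PPT} disproved Hypothesis \ref{hyp}. Given $\alpha,\epsilon>0$, they found infinitely many $m$ with at least $\exp(c\log m/\log\log m)$ preimages in the interval $(\alpha(1-\epsilon)m,\alpha(1+\epsilon)m)$. Before their work it was not known that infinitely many even numbers have three preimages. Their examples have the form $m=s(n_0pq)$ with $n_0>1$ fixed, and so they lie in a set of density zero. This leaves open the possibility that the hypothesis holds for almost all integers, contrary to the Poisson model. We rule this out.

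\begin{thm}\label{thm:even}
For every positive integer $k$, the even numbers with at least $k$ $s$-preimages have positive lower density. This lower density is at least $\exp(-\exp(Ck))$, where $C$ is an absolute constant.
\end{thm}

\noindent The case $k=1$ is the theorem of Luca and Pomerance. As in \cite{PPT}, the sizes of the preimages can be prescribed.

\begin{thm}\label{thm:window}
Let $\alpha,\epsilon>0$. There is a constant $C=C(\alpha,\epsilon)$ such that, for every positive integer $k$, the numbers $m$ with at least $k$ $s$-preimages in
\[ (\alpha(1-\epsilon)m,\ \alpha(1+\epsilon)m) \]
have lower density at least $\exp(-\exp(Ck))$. If $\alpha\le2$, this remains true when $m$ is required to be even.
\end{thm}

\noindent Theorem \ref{thm:even} follows on taking $\alpha=1$. A set of density zero contains only $o(x)$ numbers $n\le\theta x$. So Theorem \ref{thm:window} shows that Hypothesis \ref{hyp} cannot be rescued, for any $\theta$, by discarding density-zero sets of $m$ and of $n$.

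If some fibers are larger than average, others must be smaller. Erd\H{o}s found his untouchable numbers among the abundant numbers, where there are too few potential preimages to go around. Chum, Guy, Jacobson, and Mosunov \cite[\S1]{CGJM} record as open the question of whether infinitely many \emph{deficient} numbers are untouchable. We answer it in a strong form.

\begin{thm}\label{thm:deficient}
The deficient untouchable numbers have positive lower density.
\end{thm}

All three theorems come from one statement about integers with a prescribed smooth part, Proposition \ref{prop:local}. We state it and deduce the theorems in \S\S\ref{sec:window}--\ref{sec:deficient}, and we prove it in \S\S\ref{sec:family}--\ref{sec:proof}.

The starting point is that $s(dp)=s(d)p+\sigma(d)$ when $p\nmid d$. So $m$ has $k$ preimages once $k$ of the quotients $(m-\sigma(d))/s(d)$ are large primes. We take $K$ multipliers $d$, with $K$ much larger than $k$ and each $d$ a small power of $x$. On the progression where all $K$ quotients are integers, the Maynard--Tao sieve, in the uniform version of \cite{maynard}, produces $k$ primes. One tuple of multipliers yields only a sparse set of $m$. The main work is to show that the sieve applies to enough tuples, and that the resulting sets overlap so little that their union has positive density.

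The shape of our multipliers and the treatment of their common divisors (Lemmas \ref{lem:gcd} and \ref{lem:pairs}) are adapted from \cite{LP}. The idea of averaging sieve weights over tuples to reach a positive proportion comes from work on gaps between primes \cite{GPY}, \cite[Theorem 3.3]{maynard}. We do not prove Conjecture \ref{conj:egps} or the Poisson law itself.

\subsection*{Notation}
The letters $\ell,p,q,r$ are reserved for primes. An integer is \emph{$w$-rough} if it has no prime factor up to $w$. We write $\omega(n)$ for the number of distinct prime factors of $n$, $\tau(n)$ for the number of its divisors, and $\log_2x$ for $\log\log x$. Probability and expectation are denoted by $\PP$ and $\EE$. For the Brun--Titchmarsh, Siegel--Walfisz, and Bombieri--Vinogradov theorems and the large sieve, see \cite{IK}.

\section{Prescribing the smooth part: Proof of Theorem \ref{thm:window}}
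\label{sec:window}

For large $x$, put
\[ y=(\log_2x)^{1/10},\qquad W=\prod_{\ell\le y}\ell. \]
For each positive integer $a\le y$, let $\M_a=\{ab: b\ge1,\ \gcd(b,W)=1\}$, and let $M_a(u)$ count the elements of $\M_a$ up to $u$. These sets are pairwise disjoint. Uniformly for $a\le y$ and $x\le u\le2x$,
\begin{equation}\label{eq:Ma}
M_a(u)\sim\frac ua\cdot\frac{\phi(W)}{W}\asymp\frac{x}{a\log y}.
\end{equation}

\begin{prop}\label{prop:local}
Let $\Lambda\ge1$. There is a constant $C=C(\Lambda)$ for which the following holds for every $k\ge1$ and all $x>x_0(k,\Lambda)$. Suppose that $a\le y$ and $1/\Lambda\le s(a)/a\le\Lambda$. Then at least $\exp(-\exp(Ck))M_a(x)$ of the numbers $m\le x$ in $\M_a$ have $k$ or more preimages $n$ satisfying
\begin{equation}\label{eq:ratio}
\left|\frac{s(n)}n-\frac{s(a)}a\right|\le y^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:window}]
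We may suppose that $\epsilon<1$. Choose an open interval $I$ containing $1/\alpha$ whose closure lies strictly between $1/(\alpha(1+\epsilon))$ and $1/(\alpha(1-\epsilon))$. Since $\sum1/p$ diverges, the ratios $s(n)/n$ are dense in $(0,\infty)$, and those with $n$ even are dense in $(1/2,\infty)$. So we may fix $a_0$ with $s(a_0)/a_0\in I$, taking $a_0$ even if $\alpha\le2$.

Let $w>a_0$ be an integer. The mean value of $\sigma(u)/u$ on the $w$-rough numbers $u$ is the sum of $1/d^2$ over $w$-rough $d$, which is at most $1+1/w$. Hence the $w$-rough $u$ with $\sigma(u)/u\le1+2/w$ have positive lower density. Fix $w$ so large that $s(a_0u)/(a_0u)\in I$ for all such $u$.

The numbers $a=a_0u\le y$ obtained in this way have reciprocal sum $\gg_{\alpha,\epsilon}\log y$. We apply Proposition \ref{prop:local} to each of them, with $\Lambda$ chosen so that $I\subset[1/\Lambda,\Lambda]$. By \eqref{eq:Ma}, we obtain $\gg_{\alpha,\epsilon}\exp(-\exp(Ck))x$ distinct numbers $m\le x$, all divisible by $a_0$. For large $x$, \eqref{eq:ratio} places their $k$ preimages in the required interval. Enlarging $C$ absorbs the implied constant.
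\end{proof}

\begin{remark}
Let $\A_k$ be the set of even $m$ with at least $k$ preimages $n\le2m$, and let $\delta_k$ be its upper density. Then $s^{-1}(\A_k)$ has upper density at least $k\delta_k/2$. In particular $\delta_k\to0$, while Theorem \ref{thm:window} gives $\delta_k\ge\exp(-\exp(Ck))$. So there are sets of even numbers with arbitrarily small upper density $\delta>0$ whose preimages have upper density $\gg\delta\log\log(1/\delta)$. Thus Conjecture \ref{conj:egps} cannot hold with a linear bound, even for sets of even numbers.
\end{remark}

\section{Deficient untouchable numbers: Proof of Theorem \ref{thm:deficient}}
\label{sec:deficient}

We first recall two standard facts of the kind used in \cite{erdos}.

Suppose that $s(n)$ is even and $0<s(n)\le x$. If $n$ is even, then $n\le2s(n)\le2x$. If $n$ is odd, then $\sigma(n)$ is odd, so that $n=u^2$. Here either $u$ is a prime below $x$, or $u$ is composite and $x\ge s(n)\ge u^{3/2}$. So only $o(x)$ of these $n$ are odd.

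Next, the Siegel--Walfisz theorem shows that for fixed $\eta>0$ and large $x$,
\begin{equation}\label{eq:SW}
\sum_{\substack{\exp(\sqrt{\log x})<p\le x^\eta\\ p\equiv-1\ (\mathrm{mod}\ d)}}\frac1p\ \ge\ \frac{\log_2x}{3\phi(d)}\ \ge\ \frac{y^8}{3}\qquad(d\le y^2).
\end{equation}
By Brun's sieve, all but $o(x)$ numbers $n\le2x$ have a prime factor of this type for every $d\le y^2$. Only $o(x)$ are divisible by the square of such a prime. Thus all but $o(x)$ numbers $n\le2x$ have $\sigma(n)$ divisible by every $d\le y^2$, and hence by $aW$ for every $a\le y$.

\begin{proof}[Proof of Theorem \ref{thm:deficient}]
Let $\delta\in(0,1)$ be the proportion given by Proposition \ref{prop:local} for $k=2$ and $\Lambda=2$, and put $\kappa=\delta/10$. Let $\M$ be the union of the sets $\M_a\cap[1,x]$ over the even $a\le y$ with
\[ 1-2\kappa<s(a)/a<1-\kappa. \]
As in the proof of Theorem \ref{thm:window}, we have $\#\M\gg x$.

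We count the $n$ with $s(n)\in\M$. At the cost of $o(x)$ exceptions, we may assume that $aW\mid\sigma(n)$ for every $a\le y$. If $s(n)\in\M_a$, then $n\equiv-s(n)\pmod{aW}$, and so $n\in\M_a$ as well. Since $a\mid n$, we have $s(n)/n\ge s(a)/a$, whence $n\le x/(1-2\kappa)$. By \eqref{eq:Ma},
\[ \sum_{m\in\M}\#s^{-1}(m)\le\left(\frac1{1-2\kappa}+o(1)\right)\#\M\le\left(1+\frac\delta4+o(1)\right)\#\M. \]
On the other hand, at least $\delta\,\#\M$ elements of $\M$ have two or more preimages. If $\M$ contains $N_0$ untouchable numbers, the left-hand side is therefore at least $(1+\delta)\#\M-N_0$. It follows that $N_0\ge\frac12\delta\,\#\M\gg x$ for large $x$.

It remains to check that almost all of $\M$ is deficient. We have
\[ \sum_{m\le x}\ \sum_{\ell\mid m,\ \ell>y}\frac1{\ell-1}\ll\frac xy. \]
So for all but $o(x)$ of the $m=ab\in\M$, the $y$-rough part $b$ satisfies $\sigma(b)/b<1+\kappa/2$. For these, $\sigma(m)/m<(2-\kappa)(1+\kappa/2)<2$.
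\end{proof}

\begin{remark}
By the first fact above, the even numbers with more than $k'$ preimages have upper density at most $1/k'$. Together with Theorem \ref{thm:even}, this shows that for infinitely many $k$, the even numbers with \emph{exactly} $k$ preimages have positive upper density.
\end{remark}

\section{A family of multipliers}
\label{sec:family}

From now on, $\Lambda$, $k$, and $a$ are as in Proposition \ref{prop:local}. Let $C_0$ be a large absolute constant, to be chosen in Lemma \ref{lem:maynard}, and put
\[ K=\lceil\exp(C_0k)\rceil,\qquad \rho=K^{-4},\qquad Y=(\log_2x)^2,\qquad X=x^{\rho/(10^7K)},\qquad z=x^{\rho/2}. \]
We assume that $x$ is large in terms of $k$ and $\Lambda$. All estimates are uniform in $a$. Implied constants may depend on $k$ and $\Lambda$, but \emph{each is at most $\exp(K^{C})$ for some $C$ depending only on $\Lambda$}. Bounds of this shape are preserved on taking $K$th powers.

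Call $n$ \emph{suitable} if it is squarefree and $Y$-rough, and
\[ aW\mid\sigma(n),\qquad \gcd(n,\sigma(n))=1,\qquad \sigma(n)/n\le1+1/y. \]
For $Y$-rough $n$ with $aW\mid\sigma(n)$, define the integers
\[ h(n)=\frac{\sigma(an)}a=\sigma(a)\frac{\sigma(n)}a,\qquad t(n)=\frac{s(an)}a=h(n)-n. \]
Since $\sigma(a)\le y^2<Y$, every suitable $n$ satisfies
\begin{equation}\label{eq:basic}
W\mid h(n),\qquad n,\ h(n),\ t(n)\text{ are pairwise coprime},\qquad t(n)\asymp h(n)\asymp n.
\end{equation}
In particular, $t(n)$ is $y$-rough. For a prime $p>Y$ not dividing $n$,
\begin{equation}\label{eq:step}
h(np)=h(n)(p+1),\qquad t(np)=t(n)p+h(n).
\end{equation}

We choose independently a squarefree $Y$-rough integer $c$ and two primes $r,q$ with
\[ X<c\le X^2,\qquad X^{100}<r\le X^{200},\qquad X^{10000}<q\le X^{20000}, \]
each with probability proportional to its reciprocal. Put
\[ f=cr,\qquad j=crq. \]
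Independent copies will carry dashes or subscripts.

The reciprocal sums of the possible $r$ and of the possible $q$ tend to $\log2$. By the sieve of Eratosthenes, that of the possible $c$ is $\asymp\log X/\log Y$. Since $j$ determines $c$, $r$, and $q$, each possible value of $j$ has probability
\begin{equation}\label{eq:H}
\frac1{Hj},\qquad\text{where}\quad H\asymp\frac{\log x}{\log y}.
\end{equation}
By the Brun--Titchmarsh inequality, for any residue class $u$ modulo $d$,
\begin{equation}\label{eq:BT}
\PP(r\equiv u\bmod d)\ll\frac1{\phi(d)}\quad(d\le X^{50}),\qquad
\PP(q\equiv u\bmod d)\ll\frac1{\phi(d)}\quad(d\le X^{5000}).
\end{equation}
Estimating trivially for larger moduli, we see that for every prime $\ell$,
\begin{equation}\label{eq:BTprime}
\PP(q\equiv u\bmod\ell)\ll 1/\ell+1/X.
\end{equation}

Call $j$ \emph{good} if $c$, $f$, and $j$ are all suitable and
\begin{equation}\label{eq:good}
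\sum_{\ell\mid t(j)}\frac1\ell+\sum_{\ell\mid h(j),\ \ell>Y}\frac1\ell\le y^{-1/2}.
\end{equation}

\begin{lem}\label{lem:good}
The probability that $j$ is good is $1-o(1)$.
\end{lem}

\begin{proof}
Comparison with the Euler product $\prod_{Y<p\le X^2}(1+1/p)$ shows that $\PP(d\mid j)\ll1/d$ for all $d$. It also shows that $c$ avoids a given set of primes from $(Y,X^2]$ with probability $\ll\exp(-\sum1/p)$, the sum being over that set. Applying \eqref{eq:SW} with $d=a\ell$ for each $\ell\le y$, we find that $aW\mid\sigma(c)$ with probability $1-o(1)$.

For $\ell>Y$, the Brun--Titchmarsh inequality shows that the primes $p\le x$ with $\ell\mid p+1$ have reciprocal sum $\ll(\log_2x)/\ell$. Hence
\[ \PP(\ell\mid\sigma(j))\ll\frac{\log_2x}{\ell},\qquad \PP\bigl(\ell\mid\gcd(j,\sigma(j))\bigr)\ll\frac{\log_2x}{\ell^2}. \]
Summing on $\ell>Y$, we see that $\gcd(j,\sigma(j))=1$ with probability $1-o(1)$, and that $\sum_{\ell\mid\sigma(j),\,\ell>Y}1/\ell$ has expectation $\ll y^{-10}$. Also, $\sum_{\ell\mid j}1/\ell$ has expectation $\ll1/Y$. By Markov's inequality, with probability $1-o(1)$ the numbers $c,f,j$ are suitable and the second sum in \eqref{eq:good} is at most $1/y$.

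Finally, fix a suitable $f$. The number $t(j)=t(f)q+h(f)$ is $y$-rough. As $\gcd(t(f),h(f))=1$, it is divisible by $\ell$ for at most one class of $q$ modulo $\ell$. By \eqref{eq:BTprime}, the first sum in \eqref{eq:good} has expectation $\ll1/y$. Another use of Markov's inequality completes the proof.
\end{proof}

We must understand how the progressions $h(n)\bmod t(n)$ meet one another. For suitable $n,n'$, put
\[ G(n,n')=\begin{cases}\gcd(t(n),t(n'))&\text{if this number divides }h(n)-h(n'),\\0&\text{otherwise.}\end{cases} \]
The two progressions then intersect in a set of density $G(n,n')/(t(n)t(n'))$. Also put
\[ \Delta(n,n')=nh(n)t(n')-n'h(n')t(n). \]

\begin{lem}\label{lem:gcd}
Suppose that $n,n',np,n'p'$ are suitable, where $p,p'$ are primes, and that $g=G(np,n'p')$ is nonzero.
\begin{enumerate}
\item[(a)] The number $g$ is coprime to $nh(n)t(n)$ and to $n'h(n')t(n')$. The classes of $p$ and $p'$ modulo $g$ are determined by $g$, $n$, and $n'$.
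\item[(b)] If $n\ne n'$, then $\Delta(n,n')$ is a nonzero multiple of $g$.
\item[(c)] If $n=n'$, then $g\mid p-p'$.
\end{enumerate}
\end{lem}

\begin{proof}
We know that $g$ divides $t(np)$, which is coprime to $np\,h(np)$ and hence to $nh(n)$. The congruence $t(n)p\equiv-h(n)\pmod g$ now shows that $g$ is coprime to $t(n)$, and it determines $p$ modulo $g$. The same holds for $n'$ and $p'$. This proves (a) and (c).

Modulo $g$, we have $h(np)\equiv np$, so that $t(n)h(np)\equiv-nh(n)$. Likewise $t(n')h(n'p')\equiv-n'h(n')$. Since $h(np)\equiv h(n'p')$, we conclude that $g\mid\Delta(n,n')$.

If $\Delta(n,n')=0$, then $nh(n)/t(n)=n'h(n')/t(n')$. Both fractions are in lowest terms, by \eqref{eq:basic}. So $t(n)$ and $t(n')$ have a common value $t>0$, and $n(n+t)=n'(n'+t)$. This forces $n=n'$.
\end{proof}

If $j$ and $j'$ are good and $h(j)\ne h(j')$, define
\[ \Gamma(j,j')=G(j,j')\prod_{\substack{\ell\mid h(j)-h(j')\\ \ell>Y}}\left(1+\frac1\ell\right)^{K+1}. \]
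In all other cases, put $\Gamma(j,j')=0$.

\begin{lem}\label{lem:pairs}
We have $\EE\,\Gamma(j,j')\ll1$.
\end{lem}

\begin{proof}
We condition on $f$ and $f'$, and we may assume that $c,c',f,f'$ are suitable.

The event $f=f'$ has probability $\ll1/X$. On it we need only consider $q\ne q'$, and by symmetry $q<q'$. A nonzero value $g$ of $G(j,j')$ divides both $t(j)$ and $q'-q$. Given $q$ and $g$, the probability that $q'$ is one of $q+g,q+2g,\dots$ is $\ll(\log x)/g$. Both $\tau(t(j))$ and the product in the definition of $\Gamma$ are $x^{o(1)}$. So this case contributes at most $x^{o(1)}/X=o(1)$.

Now let $f\ne f'$, and write $\Delta=\Delta(f,f')$, so that $0<|\Delta|\le X^{607}$. By \eqref{eq:good}, the primes dividing $t(j)h(j')$ contribute a bounded factor to the product in $\Gamma$. For the other primes we use $(1+1/\ell)^{K+1}\le1+B/\ell$, where $B=2^{K+1}$, and expand. With $g=G(j,j')$, this gives
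\[ \Gamma(j,j')\ll g\sum_D\frac{B^{\omega(D)}}D, \]
where $D$ runs over the squarefree $Y$-rough divisors of $h(j)-h(j')$ that are coprime to $g\,h(j')$. The terms with $D>X$ total at most $x^{o(1)}/X$, and so we may assume that $D\le X$.

Fix $g\ge1$ and $D$. By Lemma \ref{lem:gcd}(a), each of $q$ and $q'$ lies in one class modulo $g$. Once $q'$ is chosen, the congruence $h(f)(q+1)\equiv h(j')\pmod D$ leaves at most one class for $q$ modulo $D$, since its right-hand side is a unit. By \eqref{eq:BT}, these conditions hold with probability $\ll1/(\phi(g)^2\phi(D))$.

The sum of $B^{\omega(D)}/(D\phi(D))$ over squarefree $Y$-rough $D$ is $1+o(1)$. By Lemma \ref{lem:gcd}, $g$ divides $\Delta$ and is coprime to $F:=c\,h(c)\,t(f')$. The conditional expectation of $\Gamma(j,j')$ is therefore
\[ \ll\sum_{\substack{g\mid\Delta\\ \gcd(g,F)=1}}\frac g{\phi(g)^2}\ll\prod_{\ell\mid\Delta,\ \ell\nmid F}\left(1+\frac1\ell\right)\ll\sum_{\substack{d\mid\Delta,\ d\le X\\ \gcd(d,F)=1}}\frac{\mu(d)^2}{d}. \]
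In the last step we discarded the divisors $d>X$, which contribute at most $\tau(|\Delta|)/X$.

It remains to average over $r$, with $c$ and $f'$ fixed. By \eqref{eq:step},
\[ \Delta=F\,r(r+1)-f'h(f')\bigl(t(c)r+h(c)\bigr). \]
This is a quadratic polynomial in $r$ with leading coefficient $F$. It has at most $2^{\omega(d)}$ roots modulo each squarefree $d$ coprime to $F$. By \eqref{eq:BT}, the average is $\ll\sum_d2^{\omega(d)}/(d\phi(d))\ll1$.
\end{proof}

The next lemma says that the moduli $t(j)$ are well spread out. It will allow us to use the Bombieri--Vinogradov theorem.

\begin{lem}\label{lem:spread}
Let $\lambda(u)$ be the probability that $j$ is good and $t(j)=u$. Then
\[ \sum_u u\,\lambda(u)^2\ll(\log x)^2. \]
\end{lem}

\begin{proof}
The sum is the expectation of $t(j')$ over the event that $j,j'$ are good and
\[ t(f)q+h(f)=t(f')q'+h(f'). \]
Fix $f,f'$, where $c,c',f,f'$ are suitable. The equation has no solution unless $g=G(f,f')$ is nonzero, and then $q$ lies in one class modulo $t(f')/g$. This has probability $\ll g(\log x)/f'$. Now $q$ determines $q'$, which takes the required value with probability $\ll1/q'$. As $t(j')\ll f'q'$, the conditional expectation is $\ll G(f,f')\log x$.

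So it suffices to show that $\EE\,G(f,f')\ll\log x$, the expectation being restricted to suitable $c,c',f,f'$. The terms with $f=f'$ contribute $\ll\sum_ff/(Hf)^2\ll1$. The terms with $c=c'$ and $r\ne r'$ contribute $x^{o(1)}/X$, by the argument used for the first case of Lemma \ref{lem:pairs}. If $c\ne c'$, then Lemma \ref{lem:gcd} gives $G(f,f')\le|\Delta(c,c')|\le X^7$, and each nonzero value $g$ confines $r$ and $r'$ to one class each modulo $g$. By \eqref{eq:BT}, these terms contribute $\ll\sum_{g\le X^7}g/\phi(g)^2\ll\log x$.
\end{proof}

\section{Many preimages at once: Proof of Proposition \ref{prop:local}}
\label{sec:proof}

We use Maynard's sieve in the following form. The deduction is the one given for \cite[Theorem 3.1]{maynard}, except that we retain the singular series.

\begin{lem}\label{lem:maynard}
If $C_0$ is large enough, the following holds for all integers $T>T_0(k)$. Let $L_i(v)=A_iv+B_i$, for $1\le i\le K$, be distinct linear forms with integer coefficients, where $1\le A_i\le T^{1/2}$ and $|B_i|\le T^{1/2}$. Let $\nu(\ell)$ be the number of roots of $\prod_iL_i$ modulo $\ell$. Assume that $\nu(\ell)<\ell$ for all $\ell$, and put
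\[ \mathfrak S=\prod_\ell\left(1-\frac{\nu(\ell)}\ell\right)\left(1-\frac1\ell\right)^{-K}. \]
Let $\pi_i(d,u)$ count the $v\in[T,2T)$ with $v\equiv u\pmod d$ and $L_i(v)$ prime, and let $\pi_i=\pi_i(1,0)$. Assume that for each $i$ we have $\pi_i\ge A_iT/(3\phi(A_i)\log T)$ and
\begin{equation}\label{eq:hypothesis}
\sum_{d\le T^{1/3}}\ \max_{\gcd(L_i(u),d)=1}\left|\pi_i(d,u)-\frac{\phi(A_i)}{\phi(A_id)}\pi_i\right|\le\frac{\pi_i}{(\log T)^{100K^2}}.
\end{equation}
Then there are $\gg\mathfrak S\,T/(\log T)^K$ integers $v\in[T,2T)$ for which at least $k$ of the $L_i(v)$ are prime and no $L_i(v)$ has a prime factor below $T^\rho$.
\end{lem}

\begin{proof}
We apply \cite[Proposition 6.1]{maynard} to the sets of all positive integers and all primes, with the parameters there chosen as $\theta=1/3$, $\alpha=1$, $B=1$, and $R=T^{1/9}$. Part (2) of Hypothesis 1 of that paper is \eqref{eq:hypothesis}, and parts (1) and (3) are trivial. The proposition supplies weights $w_v\ge0$ on $[T,2T)$ and a number $I_K\gg(2K\log K)^{-K}$ with the following properties, in which the implied constants are absolute. If $S=\mathfrak S\,T(\log R)^KI_K$, then for each $i$,
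\begin{gather*}
\sum_vw_v=(1+o(1))S,\qquad \sum_{L_i(v)\text{ prime}}w_v\gg\frac{\log K}K\,S,\\
\sum_vw_v\sum_{\ell\mid L_i(v),\ \ell<T^\rho}1\ll\rho^2K^4(\log K)^2S,\qquad
w_v\ll(\log R)^{2K}\prod_{i=1}^K4^{\omega(L_i(v))}.
\end{gather*}
Recall that $\rho=K^{-4}$ and $\log K\ge C_0k$. For large $C_0$, it follows that
\[ \sum_vw_v\Bigl(\#\{i:L_i(v)\text{ prime}\}-(k-1)-K\sum_{i=1}^K\ \sum_{\ell\mid L_i(v),\ \ell<T^\rho}1\Bigr)\ge S. \]
A term can be positive only when $v$ has the two required properties. In that case $\omega(L_i(v))\le3/\rho$ for each $i$, so the term is $\ll K\,4^{3K^5}(\log R)^{2K}$. The lemma follows.
\end{proof}

\subsection*{Choosing the tuples}
By Lemmas \ref{lem:good} and \ref{lem:pairs} and Markov's inequality, there is a set $\J$ of good values of $j$ with $\PP(j\in\J)\ge1/2$ and
\begin{equation}\label{eq:J}
\sum_{j'}\frac{\Gamma(j,j')}{Hj'}\ll1\qquad\text{for every }j\in\J.
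\end{equation}

Let $E(V;d)$ be the maximum of $|\pi(w;d,u)-\operatorname{li}(w)/\phi(d)|$ over $2\le w\le V$ and $\gcd(u,d)=1$. Given $V\in[x^{99/100},x]$, call an integer $A\le x^{1/100}$ \emph{$V$-exceptional} if
\[ \sum_{d\le x^{1/3}}E(V;Ad)>\frac{V}{A(\log x)^{101K^2}}. \]
Combining the Bombieri--Vinogradov theorem with Cauchy's inequality and the trivial bound $E(V;d)\ll V/d$, we see that $V^{-1}\sum_{d\le V^{2/5}}\tau(d)E(V;d)$ is smaller than any fixed power of $1/\log x$. Hence, for each fixed $N$ and all large $x$, uniformly in $V$,
\begin{equation}\label{eq:exceptional}
\sum_{A\ V\text{-exceptional}}\frac1A\le(\log x)^{-N}.
\end{equation}

For a tuple $(j_1,\dots,j_K)\in\J^K$, write $t_i=t(j_i)$, $h_i=h(j_i)$, and $Q=t_1\cdots t_K$. Each of $t_i$, $h_i$, and $aj_i$ is less than $X^{10^5}=x^{\rho/(100K)}$. In particular they are less than $z$, and $Q<x^{1/100}$. Call the tuple \emph{usable} if, for all $i\ne i'$,
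\begin{enumerate}
\item[(a)] $t_i$ is coprime to $t_{i'}(h_i-h_{i'})$,
\item[(b)] the primes $\ell>Y$ dividing $h_i-h_{i'}$ have reciprocal sum at most $1$,
\item[(c)] $Q/t_i$ is not $(x/t_i)$-exceptional.
\end{enumerate}
By (a), the $t_i$ in a usable tuple are distinct, and so are the $h_i$.

\begin{lem}\label{lem:usable}
A random tuple $(j_1,\dots,j_K)$ lies in $\J^K$ and is usable with probability at least $2^{-K}-o(1)$.
\end{lem}

\begin{proof}
We show that the probability that all the $j_i$ are good while one of the conditions fails is $o(1)$.

Fix a good $j_i$ and a suitable $f_{i'}$. By \eqref{eq:step}, the condition $\ell\mid t_{i'}$ confines $q_{i'}$ to at most one class modulo $\ell$. So does the condition $\ell\mid h_i-h_{i'}$, provided that $\ell\nmid h_i$. This proviso holds for every $\ell\mid t_i$. By \eqref{eq:BTprime} and \eqref{eq:good}, (a) fails with probability $\ll\sum_{\ell\mid t_i}(1/\ell+1/X)=o(1)$.

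In treating (b) we may now assume that $h_i\ne h_{i'}$. The primes dividing $h_i$ contribute at most $y^{-1/2}$ to the reciprocal sum. The expected contribution of the others is $\ll\sum_{Y<\ell\le x}\ell^{-1}(1/\ell+1/X)=o(1)$.

For (c), take $i=1$ and fix $j_1$, so that $V=x/t_1$ is fixed. By Cauchy's inequality, the probability that $t_2\cdots t_K$ is $V$-exceptional is at most
\[ \Bigl(\sum_uu\,\lambda(u)^2\Bigr)^{(K-1)/2}\Bigl(\sum_{A\ V\text{-exceptional}}\frac{\tau(A)^K}A\Bigr)^{1/2}. \]
The first factor is at most a fixed power of $\log x$, by Lemma \ref{lem:spread}. So is $\sum_{A\le x}\tau(A)^{2K}/A$. Thus Cauchy's inequality and \eqref{eq:exceptional} make the second factor smaller than any fixed power of $1/\log x$.
\end{proof}

\subsection*{The lower bound}
Say that an integer $b\le x/a$ is \emph{attached} to $j\in\J$ if
\[ b=t(j)L+h(j)\qquad\text{for some $z$-rough integer }L>1. \]
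In this case $\gcd(b,W)=1$ by \eqref{eq:basic}, so that $ab\in\M_a$.

If $L$ is prime, then \eqref{eq:step} shows that $n=ajL$ is a preimage of $ab$. It satisfies \eqref{eq:ratio}, since
\[ \frac{\sigma(n)}n=\frac{\sigma(a)}a\cdot\frac{\sigma(j)}j\left(1+\frac1L\right)=\frac{\sigma(a)}a+O\left(\frac1y\right). \]
Different $j$ give different $n$, because $aj<z<L$. Let $\B$ be the set of $b$ that are attached, with $L$ prime, to at least $k$ members of $\J$. By \eqref{eq:Ma} and our convention on implied constants, Proposition \ref{prop:local} will follow once we show that
\begin{equation}\label{eq:goal}
\#\B\gg U,\qquad\text{where}\quad U=\frac x{a\log y}.
\end{equation}

Let $N(b)$ be the number of $j\in\J$ to which $b$ is attached. Let $R(b)$ be the number of usable tuples with $b$ attached to every entry. We first prove that
\begin{equation}\label{eq:lower}
\sum_{b\in\B}R(b)\gg U.
\end{equation}

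Fix a usable tuple. Choose $b_0\in[0,Q)$ with $b_0\equiv h_i\pmod{t_i}$ for all $i$, and put
\[ T=\left\lfloor\frac x{3aQ}\right\rfloor,\qquad L_i(v)=\frac{b_0+Qv-h_i}{t_i}. \]
Then $T>x^{0.98}$. The $L_i$ have integer coefficients of absolute value at most $x^{1/100}$, and their leading coefficients $A_i=Q/t_i$ are distinct.

If $\ell\le y$, then each $L_i(v)$ vanishes modulo $\ell$ exactly when $\ell\mid b_0+Qv$, so $\nu(\ell)=1$. If $\ell\mid t_i$, then $t_{i'}L_{i'}(v)\equiv h_i-h_{i'}\not\equiv0\pmod\ell$ for $i'\ne i$, while $\ell\nmid A_i$. So again $\nu(\ell)=1$. For all other primes, $\nu(\ell)\le K<\ell$. Consequently,
\[ \mathfrak S\gg(\log y)^{K-1}. \]

To check the remaining hypotheses of Lemma \ref{lem:maynard}, let $V=x/t_i$. The interval $[L_i(T),L_i(2T))$ lies in $[2,V]$ and has length $A_iT$. So the integral $J_i$ of $1/\log w$ over it is at least $A_iT/(2\log T)$. Since $\gcd(A_i,B_i)=1$, whenever $\gcd(L_i(u),d)=1$ we have
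\[ \pi_i(d,u)=\frac{J_i}{\phi(A_id)}+O\bigl(E(V;A_id)+1\bigr). \]
Now $V/A_i=x/Q\ll yT$. By (c), these errors sum over $d\le T^{1/3}$ to $O(yT(\log x)^{-101K^2})$. The case $d=1$ gives the required lower bound for $\pi_i$. Since $\phi(A_i)/\phi(A_id)\le1/\phi(d)$, the left-hand side of \eqref{eq:hypothesis} is $\ll yT(\log x)^{1-101K^2}$, and so \eqref{eq:hypothesis} holds as well.

For each $v$ supplied by Lemma \ref{lem:maynard}, the number $b=b_0+Qv$ is at most $x/a$. It is attached to every $j_i$, because $z<T^\rho$, and it belongs to $\B$. So our tuple contributes
\[ \gg\frac{x(\log y)^{K-1}}{aQ(\log x)^K}\gg U\prod_{i=1}^K\frac1{Hj_i} \]
to the sum in \eqref{eq:lower}. By \eqref{eq:H} and Lemma \ref{lem:usable}, summing over usable tuples proves \eqref{eq:lower}.

\subsection*{Bounding the overlaps}
Next we show that
\begin{equation}\label{eq:upper}
\sum_bR(b)\bigl(N(b)-K\bigr)\ll U.
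\end{equation}
The left-hand side counts triples consisting of a usable tuple, a further element $j\in\J$ not in the tuple, and an integer $b$ attached to all $K+1$ of these numbers. Fix the tuple and $j$, write $t=t(j)$ and $h=h(j)$, and suppose that some such $b$ exists. Then $G(j,j_i)\ne0$ for every $i$.

Moreover, $h\ne h_i$. For otherwise $tL=t_iL'$, where $L,L'$ are $z$-rough and $t,t_i<z$. This forces $t=t_i$, and hence $j=h-t=j_i$.

As the $t_i$ are pairwise coprime, $b$ is confined to one residue class modulo
\[ Q^*=\operatorname{lcm}(t,Q)=t\prod_{i=1}^K\frac{t_i}{G(j,j_i)}<x^{1/100}. \]
We sieve this progression. For $\ell\le y$, the number $b$ avoids the class $0$ modulo $\ell$. For $Y<\ell\le z$, it avoids the $K+1$ distinct classes $h,h_1,\dots,h_K$, unless $\ell$ divides $tQ$ or a difference of two of $h,h_1,\dots,h_K$. Let $\nu^*(\ell)$ be $1$ and $K+1$ for these two sorts of primes, none of which divides $Q^*$, and $0$ for all other primes. By the large sieve, the number of $b$ is
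\begin{equation}\label{eq:sieve}
\ll\frac x{aQ^*}\Biggl(\sum_{d\le x^{1/3}}\mu(d)^2\prod_{\ell\mid d}\frac{\nu^*(\ell)}{\ell-\nu^*(\ell)}\Biggr)^{-1}\le\frac{2x}{aQ^*}\prod_\ell\left(1-\frac{\nu^*(\ell)}\ell\right).
\end{equation}
To see the second inequality, note that the sum extended over all $d$ equals $\prod_\ell(1-\nu^*(\ell)/\ell)^{-1}$. With its terms as weights, the mean of $\log d$ is $\sum_\ell\nu^*(\ell)(\log\ell)/\ell\le2K\log z\le\frac16\log x$. So the terms with $d\le x^{1/3}$ carry at least half of the total.

The primes dividing $tQ$ or some $h_i-h_{i'}$ affect the product in \eqref{eq:sieve} by a bounded factor, in view of \eqref{eq:good} and condition (b). The primes dividing $h-h_i$ are accounted for in $\Gamma(j,j_i)$. By Mertens' theorem, the number of $b$ is therefore
\[ \ll\frac x{a\log y}\left(\frac{\log Y}{\log z}\right)^{K+1}\frac1t\prod_{i=1}^K\frac{\Gamma(j,j_i)}{t_i}\ll\frac U{Hj}\prod_{i=1}^K\frac{\Gamma(j,j_i)}{Hj_i}. \]
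We sum over $j_1,\dots,j_K$ independently, using \eqref{eq:J}, and then over $j$, using \eqref{eq:H}. This gives \eqref{eq:upper}.

\subsection*{Completion of the proof}
Every term in \eqref{eq:upper} is nonnegative, since $R(b)>0$ implies $N(b)\ge K$. So for any $Z>0$, the integers $b$ with $N(b)>K+Z$ contribute $O(U/Z)$ to the sum in \eqref{eq:lower}. We may choose $Z\ll1$ so that this is at most half of the lower bound there. Each remaining $b$ has $R(b)\le N(b)^K\le(K+Z)^K$. Hence
\[ \#\B\gg\frac U{(K+Z)^K}\gg U. \]
This is \eqref{eq:goal}, and Proposition \ref{prop:local} is proved. \qed

\end{document}
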